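\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Mechanical and dielectric relaxation spectra in a network of coupled double wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equality of the shear retardation spectrum and the dielectric spectrum of highly viscous liquids, so far inferred from fits, is derived in a model with detailed balance and without an imposed lifetime. Symmetric double wells are coupled elastically, each to $n\ge2$ internal stresses of a random network. For any barrier density, the normalized compliance $\Phi$ and the dielectric susceptibility $\chi$ obey $1\le1/\chi-1/\Phi\le n/(n-1)$ at real Laplace frequency. It follows that equal spectra with a tail broader than the Debye one must have an $\omega^{-1/2}$ tail. For $n\to\infty$, such spectra occur if and only if the barrier density is proportional to $\exp(V/2k_BT)$. For finite $n$, this density gives equality within a relative error of order $1/n$, uniformly in frequency. The lifetime of the double wells is then exactly twice the product of viscosity and retardation compliance, for every $n$.
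\end{abstract}

\maketitle

\section{Introduction}

Shear and dielectric measurements on the same sample \cite{niss} are among the best tests of any picture of the highly viscous flow. From such data on seven glass formers, Buchenau \cite{b07} drew two main conclusions. The first was that the retardation spectrum of the shear compliance probably equals the dielectric spectrum, apart from the weight of the Johari-Goldstein peak. The second concerned the ratio
\begin{equation}\label{fjc}
f_{jc}=\frac{\tau_c}{\eta J_r},
\end{equation}
where $\tau_c$ is the lifetime of the relaxing double wells, $\eta$ the viscosity, and $J_r=J_e^0-J_g$ the recoverable compliance minus the glass compliance. The fits gave values from 2 to 2.7, and a heuristic energy argument suggested 2.

A later test \cite{b10} confirmed the equality in triphenylethylene and squalane, found a small deviation in DC704, and found a large one in polybutadiene. Subsequent models start from a prescribed lifetime distribution \cite{b16} or estimate the lifetime from irreversible shear transformations \cite{b22}. They take the Kohlrausch exponent as an input and need further assumptions for the dielectric signal.

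Independently, evidence has accumulated for a generic $\omega^{-1/2}$ tail of the $\alpha$-peak \cite{olsen,nielsen,bohmer,hecksher}, which Dyre \cite{dyre} attributed to a long-time-tail mechanism. To our knowledge, the equality of the spectra has neither been derived from a dynamical model nor been connected to this exponent.

Here we show that the equal spectra, the exponent 1/2 and the value $f_{jc}=2$ belong together. We use a model in which the double wells are renewed only by the jumps of their neighbors, and we determine which barrier densities give equal spectra.

Section II defines the model and its two response functions. Section III derives the results. Section IV compares them with the published fit parameters and states their limits. Section V is a summary.

\section{The barrier density and the two response functions}

Consider $N$ internal stresses $x_1,\dots,x_N$ and the macroscopic shear stress $x_0$ at fixed sample shape. They are scaled to give the elastic energy $k_BT|x|^2/2$.

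The relaxation centers form a Poisson process, with on average $Nl_0(V)dV$ centers in the barrier interval $dV$. A barrier $V$ has the rate $k=1/\tau_V$, where $\tau_V=\tau_0\exp(V/k_BT)$. We write $\rho(dk)=l_0(V)dV$ and define
\begin{equation}\label{chi0}
\chi_0(Z)=\int\rho(dk)\frac{kZ}{1+kZ},\qquad \psi(Z)=\frac{\chi_0(Z)}{Z}.
\end{equation}
Independent centers would have the susceptibility $\chi_0(1/i\omega)$. We assume that $\chi_0(Z)$ is finite for finite $Z$ and that $\int\rho=\infty$, so that no high-barrier cutoff is put in. Otherwise $l_0$ is arbitrary.

Each center $e$ couples to $n\ge2$ internal stresses chosen at random. Its coupling vector is $v_e=(u_e,b_e)$. The unit vector $b_e$ has the entries $\pm n^{-1/2}$ on the chosen stresses, and $u_e=\pm(f/N)^{1/2}$ is the coupling to $x_0$. All signs are independent and unbiased, and $f>0$ is a constant.

A slip of the center moves $x$ along $v_e$. This line contains one other point of the same energy, and the two points form a symmetric double well. The center jumps between them,
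\begin{equation}
x\to x-2v_e\,(v_e\cdot x)/|v_e|^2,
\end{equation}
at the rate $k_e|v_e|^2/2$. The jump conserves the energy and is its own inverse, so detailed balance holds. A second jump undoes the first unless a neighbor has changed $v_e\cdot x$ in the meantime. This is the only renewal in the model. The picture of a symmetric double well in a matrix that can itself flow is taken from Ref.~\onlinecite{besh}.

The thermal average of $x$ obeys the exact linear equation $\dot x=-Ax$, with $A=\sum_ek_ev_ev_e^T$. A step strain displaces $x_0$, so $G(t)=G_\infty(e^{-tA})_{00}$ and $J_g=1/G_\infty$.

Let $s=i\omega$. Let $B$ be the matrix with the columns $b_e$, $K$ the diagonal matrix of the rates, and $L=BKB^T$. Elimination of the internal stresses gives the compliance
\begin{equation}\label{schur}
J(s)=J_g\left[1+u^T(sK^{-1}+B^TB)^{-1}u\right].
\end{equation}
The average over the signs of $u$ leaves the diagonal elements. By the Sherman-Morrison formula these are $k_e/[s(1+k_eZ_e)]$, where
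\begin{equation}
Z_e=b_e^T(s+L-k_eb_eb_e^T)^{-1}b_e .
\end{equation}

For the polarization we take $\sum_{i\ge1}\pm x_i$, again with independent signs, and we neglect local field corrections. Polarization and shear stress are then uncorrelated, as symmetry demands \cite{b10}. By the fluctuation-dissipation theorem, the normalized susceptibility $\chi=(\epsilon-\epsilon_\infty)/\Delta\epsilon$ has the average $1-sN^{-1}{\rm tr}(s+L)^{-1}$. The coupling to $x_0$ is of rank one and changes this by $O(1/N)$.

The responses are defined as disorder averages $\av{\cdot}$. We restrict the rates to a compact interval in $(0,\infty)$, let $N\to\infty$, and then remove the restriction. In this limit any finite neighborhood of a variable is a tree. Eliminating the branches, as in Refs.~\onlinecite{act,bl}, gives for a diagonal element $g$ of $(s+L)^{-1}$
\begin{equation}\label{rec}
\frac1g=Y=s+M,\quad M=\sum_em_e,\quad m_e=\frac{k_e/n}{1+k_eX_e}.
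\end{equation}
The $k_e$ are Poisson points of intensity $n\rho$. Each $X_e$ is $1/n$ times a sum of $n-1$ independent copies of $g$. Likewise $Z_e$ becomes
\begin{equation}
Z=(g_1+\dots+g_n)/n=X+g_1/n .
\end{equation}
With $J_1=fJ_g$, the two responses are
\begin{gather}
J=J_g+J_1\Phi,\qquad \phi\equiv s\Phi=\av{\psi(Z)},\label{phi}\\
\chi=1-s\bar Z,\qquad \bar Z=\av Z=\av g.\label{chi}
\end{gather}

We will use two standard properties \cite{last} of a Poisson process $\Pi$ of intensity $\nu$. The Mecke equation states that $\av{\sum_{m\in\Pi}F(m,\Pi-m)}=\int\nu(dm)\av{F(m,\Pi)}$ for $F\ge0$. The Poincar\'e inequality bounds the variance of a square-integrable $F(\Pi)$ by $\int\nu(dm)\av{|F(\Pi+m)-F(\Pi)|^2}$.

Apply the first to $\chi=\av{Mg}$ at real $s>0$. An added center contributes $m/(Y+m)=(kg_1/n)/(1+kZ)$. Symmetrizing over the $n$ copies gives
\begin{equation}\label{sum}
\chi=\av{\chi_0(Z)}=1-s\av Z .
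\end{equation}

This identity also justifies the limit. We have $y^T(s+L)^{-1}y=\max_x[2y\cdot x-x^T(s+L)x]$. Dropping all centers beyond a given distance therefore raises $g$ and $Z_e$, and clamping the variables there lowers them. The two bounds are the monotone iterations of eq.~(\ref{rec}) started from $g=1/s$ and from $g=0$. Their limits are ordered, and both satisfy $s\av Z+\av{\chi_0(Z)}=1$. The left side is strictly increasing, so the limits coincide. Removing the restriction on the rates is again a monotone limit, and Section III\,A shows that $\phi$ stays finite.

The functions $g$, $Z$, $\chi$ and $\Phi$ are positive superpositions of terms $1/(s+\lambda)$ with $\lambda\ge0$. By Vitali's theorem, the limits and identities therefore extend to complex $s$ off the negative axis.

Since $\av{\chi_0(Z)}\le1$ and $\chi_0(\infty)=\infty$, $Z$ stays finite almost surely as $s\to0$. Hence $\chi(0)=1$ and $\phi(0)>0$, so the model is a liquid. The usual decomposition \cite{ferry} reads
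\begin{equation}
\Phi=r(s)+\frac{\phi(0)}{s},\quad \frac1\eta=J_1\phi(0),\quad J_r=J_1r(0),
\end{equation}
where $J_1r(s)$ is the integral over the retardation spectrum. Equality of the two spectra means that $r(s)=c\chi(s)$ with a constant $c>0$.

\section{Evaluation of the model}

\subsection{Arbitrary barrier density}

Set $a=n/(n-1)$. We show that for every barrier density and all real $s>0$
\begin{equation}\label{main}
1\le\frac1{\chi(s)}-\frac1{\Phi(s)}\le a .
\end{equation}

Let $\mu=\av M$ and $\bar Y=s+\mu$. The function $1/(1+kZ)$ is convex in $Z$, but it is concave in each of the independent variables $Y_j=1/g_j$ separately. Jensen's inequality thus works in both directions:
\begin{equation}
\frac1{1+k\bar Z}\le\Big\langle\frac1{1+kZ}\Big\rangle\le\frac1{1+k/\bar Y}.
\end{equation}
With eqs.~(\ref{phi}) and (\ref{sum}), integration over the rates gives
\begin{equation}\label{jensen}
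\psi(\bar Z)\le\phi\le\psi(1/\bar Y),\quad \chi_0(1/\bar Y)\le\chi\le\chi_0(\bar Z).
\end{equation}
The same concavity, applied to $\mu=\av{\psi(X)}$, gives
\begin{equation}\label{mu}
\mu\le\psi\Big(\frac1{a\bar Y}\Big)\le a\bar Y\chi_0(1/\bar Y)\le a\bar Y\chi .
\end{equation}
For restricted rates $\mu$ is finite. Since $\chi_0(0)=0$, eq.~(\ref{mu}) bounds it independently of the restriction. Thus $\mu$ and $\phi\le\mu$ remain finite when the restriction is removed.

Now $\phi\ge\chi_0(\bar Z)/\bar Z\ge\chi/\bar Z=s\chi/(1-\chi)$, which is the left half of eq.~(\ref{main}). Further, $\phi\le\bar Y\chi_0(1/\bar Y)\le\bar Y\chi$, and eq.~(\ref{mu}) gives
\begin{equation}\label{sy}
\chi/\Phi\ge s/\bar Y\ge1-a\chi .
\end{equation}
This is the right half.

The same bounds fix the limit $n\to\infty$. Let $Z_*(s)$ be the positive root of $sZ+\chi_0(Z)=1$. From $1\le s\bar Z+\chi_0(\bar Z)$ we get $\bar Z\ge Z_*$, hence $\chi\le\chi_0(Z_*)$. From $1\le s/\bar Y+a\chi_0(1/\bar Y)$ we get $\liminf1/\bar Y\ge Z_*$, hence $\liminf\chi\ge\chi_0(Z_*)$. So $\bar Z$ and $1/\bar Y$ both tend to $Z_*$, and
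\begin{equation}\label{mf}
\chi=\chi_0(Z_*)=1-sZ_*,\qquad \Phi=\frac{\chi}{1-\chi}.
\end{equation}

The forms of these limiting equations are known. The first is the Marchenko-Pastur equation \cite{mp}, which has the structure of the effective-medium theories of hopping \cite{alexander} and of heterogeneous viscoelasticity \cite{schirmacher}. The second has the form of the Gemant-DiMarzio-Bishop relation \cite{gdb,niss}. Equation~(\ref{main}) bounds the deviation from that relation at any finite $n$.

\subsection{The condition for equal spectra}

Suppose that $\Phi=c\chi+h/s$, with $h=\phi(0)$. As $s\to\infty$, $\chi$ vanishes and eq.~(\ref{main}) gives $\Phi/\chi\to1$. Hence $c\le1$. If the dielectric tail is broader than the Debye one, meaning $s\chi\to\infty$, then $c=1$.

Consider this case first, at arbitrary $n$, and put $\tau_r=\eta J_r=1/h$. Inserting $\Phi=\chi+1/s\tau_r$ into eq.~(\ref{main}) gives
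\begin{equation}
s\tau_r\chi^2+\chi\le1\le a\,(s\tau_r\chi^2+\chi).
\end{equation}
Define
\begin{equation}\label{xi}
\xi(z)=\frac2{1+\sqrt{1+4z}},\qquad z\xi^2+\xi=1 .
\end{equation}
Then equal spectra require, at all real $s>0$,
\begin{equation}\label{pin}
\xi(s\tau_r/a)/a\le\chi(s)\le\xi(s\tau_r).
\end{equation}
At large $s$, the product $\chi\sqrt{s\tau_r}$ is asymptotically confined between $a^{-1/2}\ge2^{-1/2}$ and 1.

The measured loss $\chi''(\omega)=-{\rm Im}\,\chi(i\omega)$ inherits the exponent. For $y=\omega\tau$ one has
\[
\frac17\Big(\frac1{1+y}-\frac1{1+8y}\Big)\le\frac y{1+y^2}\le\frac2{1+y}.
\]
Integration over the spectrum puts $\chi''(\omega)$ between $[\chi(\omega)-\chi(8\omega)]/7$ and $2\chi(\omega)$, with $\chi$ taken at real arguments. By eq.~(\ref{pin}), the loss lies between two positive multiples of $\omega^{-1/2}$ at high frequency.

The barrier density is constrained as well. Concavity of $\chi_0$, with eqs.~(\ref{jensen}) and (\ref{sy}), gives $(1-a\chi)\chi_0(1/s)\le\chi\le\chi_0(1/s)$. So $\chi_0(1/s)$ has the same asymptotic bounds as $\chi$. Among the Kohlrausch densities $l_0\propto\tau_V^\beta$ with $0<\beta<1$, only $\beta=1/2$ survives.

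For $n\to\infty$ one can list all solutions, without any assumption on the tail. By eq.~(\ref{mf}), $1/s=Z_*/(1-\chi)$, and the condition $\Phi=c\chi+h/s$ becomes
\begin{equation}
hZ=c\chi_0(Z)^2+(1-c)\chi_0(Z)
\end{equation}
for $0<Z<Z_*(0)$. Set $\tau_*=c/h=\eta J_r$ and $\tau_m=\tau_*(1-c)^2/4c^2$. The solution is
\begin{equation}\label{chisol}
\chi_0(Z)=\big(\sqrt{Z+\tau_m}-\sqrt{\tau_m}\,\big)/\sqrt{\tau_*}.
\end{equation}
It extends to complex $Z$ by analyticity. Inverting eq.~(\ref{chi0}) through ${\rm Im}\,\chi_0(-\tau_V+i0)=\pi k_BT\,l_0(V)$ gives
\begin{equation}\label{lv}
l_0(V)=\frac1{\pi k_BT}\Big(\frac{\tau_V-\tau_m}{\tau_*}\Big)^{1/2},\qquad\tau_V>\tau_m,
\end{equation}
and zero otherwise. Every step can be reversed. Thus, for $n\to\infty$, \emph{the spectra are equal if and only if the barrier density has the form (\ref{lv})}, with some $\tau_*>0$ and $\tau_m\ge0$.

A nonzero $\tau_m$ is a low-barrier cutoff and leads to a Debye tail. For $\tau_m=0$ one has $l_0\propto\exp(V/2k_BT)$ and
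\begin{equation}\label{sol}
\chi=\xi(s\tau_*),\qquad J=J_g+J_r\Big[\xi(s\tau_*)+\frac1{s\tau_*}\Big].
\end{equation}
The common spectrum is the Marchenko-Pastur law
\begin{equation}
\xi(z)=\frac1{2\pi}\int_0^4\sqrt{\frac{4-y}{y}}\,\frac{dy}{1+zy}.
\end{equation}
It ends at the time $4\tau_*$, although the barrier density rises without end.

\subsection{The square-root density at finite $n$}

We now keep eq.~(\ref{lv}) with $\tau_m=0$, take any $n\ge2$, and measure times in units of $\tau_*$. Then $\rho(dk)=k^{-3/2}dk/\pi$, $\chi=\av{Z^{1/2}}$ and $\phi=\av{Z^{-1/2}}$. The spectra are equal if
\begin{equation}
H(s)=s(\Phi-\chi)
\end{equation}
is constant. We show that for real $s\ge0$
\begin{equation}\label{hreal}
1\le H(s)\le\sqrt a .
\end{equation}
We also show that in the whole half plane ${\rm Re}\,s\ge0$, which includes the measured frequencies,
\begin{gather}
H=1+O(n^{-2}),\qquad \chi=\xi(s)\,[1+O(n^{-2})],\label{n2}\\
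r(s)=\chi(s)\,[1+O(n^{-1})].\label{n1}
\end{gather}
The implied constants, and the constants $C$ below, depend neither on $n$ nor on $s$.

For the lower bound in eq.~(\ref{hreal}), Jensen's inequality gives $\phi\ge1/\chi$ and $s\chi^2\le s\bar Z=1-\chi$. Hence $H\ge(1-s\chi^2)/\chi\ge1$. For the upper bound, eq.~(\ref{jensen}) gives $H\le\bar Y^{1/2}-s\bar Y^{-1/2}=\mu\bar Y^{-1/2}$, and eq.~(\ref{mu}) gives $\mu\le(a\bar Y)^{1/2}$.

Equations (\ref{n2}) and (\ref{n1}) take four steps. We write $\Omega=1+|s|$.

\emph{Moments at real $s$.} The last inequality gives $\bar Y\le C\Omega$. The variance of the Poisson sum $M$ is $\sigma^2=n\int\rho\av{m^2}=\av{X^{-3/2}}/2n$. Since $aX$ is a mean of copies of $g$, convexity gives
\begin{equation}\label{x32}
\av{X^{-3/2}}\le a^{3/2}\av{Y^{3/2}}\le a^{3/2}(\bar Y^2+\sigma^2)^{3/4}.
\end{equation}
For restricted rates, $\sigma^2$ is finite and at most $\av{X^{-3/2}}/2n$. Solving the resulting inequality and removing the restriction, we obtain
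\begin{equation}\label{sig}
\sigma^2\le C\Omega^{3/2}/n .
\end{equation}

Next, $\av{X^{1/2}}\le\chi\le1$, so $X\le4$ with probability at least 1/2. A center with $X\le4$ and $k\le1$ has $m\ge k/5n$. Using $n(1-e^{-x/n})\ge1-e^{-x}$, we find for $y\ge5$
\[
-\ln\av{e^{-yM}}\ge\frac12\int_0^1\rho(dk)\,(1-e^{-yk/5})\ge\frac{\sqrt y}{C}.
\]
Insert this into $\av{g^4}=\frac16\int_0^\infty y^3e^{-sy}\av{e^{-yM}}dy$. Together with $g\le1/s$ and $\bar Z\ge1/\bar Y$, it gives
\begin{equation}\label{g4}
\av{g^4}\le C\Omega^{-4},\qquad \frac1{C\Omega}\le\bar Z\le\frac C\Omega .
\end{equation}

\emph{Fluctuations at complex $s$.} It suffices to take $s$ in the first quadrant. All terms $1/(s+\lambda)$ then lie in the fourth, with moduli between $1/(|s|+\lambda)$ and $\sqrt2/(|s|+\lambda)$. A sum of numbers from one quadrant has a modulus of at least $1/\sqrt2$ times the sum of the moduli. Hence $|g|$, $|\bar Z|$ and $|m|$ are within a factor $\sqrt2$ of their values at the real point $|s|$.

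Since $Y$ and $m$ lie in the same quadrant, adding a center changes $g$ by $|m|/(|Y||Y+m|)\le|m||g|^2$. The Poincar\'e inequality and eqs.~(\ref{sig}) and (\ref{g4}) give
\begin{equation}
\av{|g-\bar Z|^2}\le C\Omega^{-5/2}/n .
\end{equation}
The variance of $Z$ is smaller by another factor $n$.

Let $W=Z^{1/2}$ and $w=\bar Z^{1/2}$, both with arguments in $[-\pi/4,0]$. We need the weighted variance
\begin{equation}\label{delta}
\Delta=\frac{\av{|Z-\bar Z|^2(1+|w/W|)}}{|\bar Z|^2}\le\frac{C}{n^2\Omega^{1/2}}.
\end{equation}
The unweighted part follows directly. For the weighted part, split the $n$ copies into two groups of at least $n/3$ members each. Write $Z-\bar Z=D_1+D_2$ accordingly, and use $|Z-\bar Z|^2\le2|D_1|^2+2|D_2|^2$.

In the term with $D_1$, bound $1/|W|$ by $C$ times the power $-1/2$ of the mean of $|g_j|$ over the second group. This bound is independent of $D_1$, and its average is at most $C\av{|Y|^{1/2}}\le C\Omega^{1/2}$. The factor $\Omega^{1/2}$ is compensated by $|w|$. The term with $D_2$ is treated in the same way, and eq.~(\ref{delta}) follows.

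\emph{Expansion around the mean.} We use the identities
\begin{align*}
W&=w+\frac{Z-\bar Z}{2w}-\frac{(W-w)^2}{2w},\\
\frac1W&=\frac1w-\frac{Z-\bar Z}{2w^3}+\frac{(W-w)^2(W+2w)}{2w^3W},
\end{align*}
and the bound $|W-w|\le|Z-\bar Z|/|w|$. The linear terms average to zero, so
\[
\chi=w[1+O(\Delta)],\qquad \phi=w^{-1}[1+O(\Delta)].
\]
From $\chi=1-sw^2$ it follows that $1/w-sw=1+O(\Delta)$. Thus $H=\phi-s\chi=1+O(\Omega^{1/2}\Delta)$, which is the first part of eq.~(\ref{n2}).

Subtracting $s\xi^2+\xi=1$ from $sw^2+w=1+O(|w|\Delta)$ gives
\[
(w-\xi)\,[1+s(w+\xi)]=O(|w|\Delta).
\]
The square bracket has a real part of at least 1, and $|w|\le C|\xi|$. This proves the second part. In particular, $\bar Z(0)=1+O(n^{-2})$.

\emph{The retardation function.} We have $r-\chi=[H(s)-H(0)]/s$. We also have $|\chi|\ge\Omega^{-1/2}/C$, by eq.~(\ref{jensen}) and the quadrant argument. Hence eq.~(\ref{n2}) implies eq.~(\ref{n1}) for $|s|\ge1/n$.

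For smaller $|s|$ we need $r(0)$. On the real axis, the Schwarz inequality gives $ZZ''\ge2Z'^2$, so $Z^{1/2}$ is convex and $Z^{-1/2}$ is concave in $s$. Monotone convergence then allows us to differentiate $\chi$ and $\phi$ under the average at $s=0$. With $d=-g_1'(0)$,
\begin{equation}
\bar Z(0)=\tfrac12\av{Z^{-1/2}d},\qquad r(0)=\tfrac12\av{Z^{-3/2}d}.
\end{equation}

Hold $g_1$ and $d$ fixed and average over the independent $X$. We have $Z^{-3/2}\le X^{-1/2}(X/Z)^{1/2}X^{-1}$. The factor $(X/Z)^{1/2}$ increases with $X$ and the factor $X^{-1}$ decreases. Chebyshev's covariance inequality with the weight $X^{-1/2}$ therefore gives
\begin{equation}
r(0)\le\bar Z(0)\,\av{X^{-3/2}}/\av{X^{-1/2}}\le1+C/n .
\end{equation}
The last step uses eqs.~(\ref{x32}) and (\ref{sig}), together with $1\le\av{X^{-1/2}}=\bar Y\le a$ at $s=0$.

We already know that $r(0)\ge r(1/n)\ge1-C/n$. For $|s|\le1/n$, the positivity of the retardation spectrum gives
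\[
|r(s)-r(0)|\le\sqrt2\,[r(0)-r(1/n)]\le C/n .
\]
Since $|1-\chi|=|s\bar Z|\le C/n$ there as well, eq.~(\ref{n1}) holds everywhere.

\subsection{Viscosity and lifetime}

The mean dielectric relaxation time is $\tau_\epsilon=\bar Z(0)$. The limit $s\to0$ of the left half of eq.~(\ref{main}) gives $\tau_\epsilon\ge\eta J_1$. For equal spectra $J_r=cJ_1\le J_1$, so for every $n$
\begin{equation}\label{F}
F=\frac{\tau_\epsilon}{\eta J_r}\ge1 .
\end{equation}
The solution (\ref{sol}) has $F=1$.

The lifetime of a double well can be defined within the model. $Z_e(s)$ is the Laplace transform of the autocorrelation $z_e(t)$ of the stress $b_e\cdot x$ while the center $e$ itself is blocked. This stress determines the jump vector. The double well therefore keeps its identity for the terminal time of $z_e$,
\begin{equation}
t_e=\frac{\int t\,z_e\,dt}{\int z_e\,dt}=-\frac{Z_e'(0)}{Z_e(0)} .
\end{equation}
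We define $\tau_c$ as the average of $t_e$, weighting each center with its contribution $k_e/[1+k_eZ_e(0)]$ to the flow. Thus $\tau_c=\av{\psi(Z)t_e}/\av{\psi(Z)}$ at $s=0$.

A Kohlrausch density has $\psi\propto Z^{\beta-1}$. Differentiating eq.~(\ref{phi}), again by monotone convergence, gives $r(0)=(1-\beta)\av{\psi(Z)t_e}$. Whenever $J_r$ is finite, it follows that
\begin{equation}\label{fbeta}
f_{jc}=\frac{\tau_c\,\phi(0)}{r(0)}=\frac1{1-\beta}.
\end{equation}
For $\beta=1/2$, finiteness was shown above. So $f_{jc}=2$ holds exactly for every $n\ge2$.

For $n\to\infty$, eq.~(\ref{mf}) gives the common lifetime $\tau_c=-Z_*'(0)/Z_*(0)$. By eq.~(\ref{chi}), this is the ratio of the second to the first moment of the dielectric spectrum. The lifetime is then the terminal dielectric time, as proposed in Ref.~\onlinecite{b07}.

In this limit eq.~(\ref{fbeta}) holds for any barrier density, with $\beta=d\ln\chi_0/d\ln Z$ taken at $\chi_0=1$. For the complete family (\ref{chisol}) of equal spectra, this gives
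\begin{equation}
f_{jc}=2+2\sqrt{\tau_m/\tau_*}\ge2 .
\end{equation}

\subsection{Type-B glass formers}

A Johari-Goldstein peak can be included for $n\to\infty$. Add $w_1<1$ fast centers per internal stress to the square-root density, with a value of $u_e^2$ that is $\gamma$ times the former one. The first of eqs.~(\ref{jensen}) holds for each kind of center separately.

In the limit of well-separated peaks, the fast centers are saturated in the $\alpha$-region. Then $\chi_0=w_1+(Z/\tau_*)^{1/2}$ and $s\Phi=[\gamma w_1+(Z_*/\tau_*)^{1/2}]/Z_*$. Put $\tau'=(1-w_1)\tau_*$ and $p=\gamma w_1/(1-w_1)$. Solving $\chi_0(Z_*)=1-sZ_*$ gives
\begin{align}
\chi&=w_1+(1-w_1)\,\xi(s\tau'),\\
\Phi&=p+(1+p)\left[\xi(s\tau')+1/s\tau'\right].
\end{align}
The two $\alpha$-spectra remain exactly equal for any $\gamma$. The secondary peak has the relative weight $w_1$ in the dielectric spectrum and $p/(1+2p)$ in the retardation spectrum. A common $\alpha$-spectrum with different secondary weights is the pattern reported in Ref.~\onlinecite{b07}.

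\section{Discussion}

The first result is that two observations have different meanings. The agreement of the high-frequency tails follows from eq.~(\ref{main}) for any barrier density, with a relative error of order $\chi$. The agreement through the peak is a strong condition, and it selects the exponent 1/2. For large $n$ it fixes the whole shape, so that both measurements are described by $G_\infty$, $J_r$, $\eta$ and $\Delta\epsilon$ alone.

In the model, exact equality also excludes the limiting $\omega^{-1/3}$ term used in Ref.~\onlinecite{b07}. A small term of this kind is still compatible with equality within experimental error, because the tails agree anyway where $\chi$ is small.

The second result concerns the factor 2. The energy argument of Ref.~\onlinecite{b07} would give this factor for any spectrum. Equation~(\ref{fbeta}) shows instead that it depends on the exponent, and that it equals 2 for the exponent selected by equal spectra. An imposed lifetime corresponds to $Z=1/(s+1/\tau_c)$, the frequency shift of dynamic percolation theory \cite{drn}, and leads to the same formula. Here the renewal is generated by the jumps themselves.

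The fitted $\tau_c$ of Ref.~\onlinecite{b07} is the parameter of a chosen cutoff function, so the fitted $f_{jc}$ should not be compared directly with eq.~(\ref{fbeta}). The ratio $F$ is free of this convention. For type-A glass formers, the fitted spectrum consists of two terms $\tau^\beta e^{-\tau/\tau_c}$ and $\tau^{1/3}e^{-\tau/\tau_c}$ per unit $\ln\tau$, with the weights $1-b_2$ and $b_2$. Hence
\begin{equation}\label{Fdata}
F=f_{jc}\,[(1-b_2)\beta+b_2/3].
\end{equation}
Table I lists the values.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
glass former & TPE & DC704 & PPE \\ \hline
$\beta$ & 0.77 & 0.85 & 1.04 \\
$b_2$ & 0.18 & 0.27 & 0.215 \\
$f_{jc}$ & 2.5 & 2.45 & 2.05 \\ \hline
$F$ & 1.73 & 1.74 & 1.82 \\ \hline
\end{tabular}
\caption{Upper part: fit parameters from Ref.~\onlinecite{b07}. Lower part: the ratio $F$ from eq.~(\ref{Fdata}).}
\end{table}

All three values satisfy eq.~(\ref{F}), and they scatter less than $f_{jc}$. But they lie well above the value 1 of the homogeneous solution (\ref{sol}), which therefore does not reproduce these fits quantitatively.

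A spread of $\tau_*$ would raise $F$ without spoiling the equality. If several independent networks couple to $x_0$, eq.~(\ref{schur}) shows that their compliances add, as do their susceptibilities. For $n\to\infty$ and a common $f$, the spectra stay exactly equal and $F=\overline{\tau_*}\;\overline{1/\tau_*}$, where the bars average over the networks. Table I would need a standard deviation of about 0.75 in a gaussian $\ln\tau_*$. The fits of Ref.~\onlinecite{b16} also required a spread of lifetimes. We have not refitted the data.

The results have definite limits. They are proved for a random network of symmetric double wells, with a polarization linear in the internal stresses. We have not derived them for the three-dimensional elastic kernel. At finite $n$ the equality is established only up to the errors in eqs.~(\ref{hreal})--(\ref{n1}), and we have not evaluated the constants in the last two of these. Finally, the model identifies the barrier density needed for equal spectra, but it does not explain why a liquid should have that density.

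\section{Summary and conclusions}

Shear compliance and dielectric susceptibility were calculated for a network of double wells that renew each other through their elastic coupling. For any barrier density, the two responses bound each other through eq.~(\ref{main}).

Equal spectra with a tail broader than the Debye one force an $\omega^{-1/2}$ tail. In the limit of many couplings per center, eq.~(\ref{lv}) lists all barrier densities that give equal spectra. The only one without a low-barrier cutoff is proportional to $\exp(V/2k_BT)$. At finite $n$, it gives equality within $O(1/n)$ at all frequencies.

The same density gives $\tau_c=2\eta J_r$ exactly. Within the model, the two main conclusions of Ref.~\onlinecite{b07} and the generic exponent 1/2 thus have a common origin.

\end{document}
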